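\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}^2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[Anisotropic Coulomb energies via second moments]
{Minimisers of anisotropic Coulomb energies in 3D\\ via second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mateu, Mora, Rondi, Scardia and Verdera on
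anisotropic Coulomb energies with quadratic confinement in three dimensions: if the kernel
has nonnegative Fourier transform, the unique minimiser is an ellipsoid law or a planar
semi-ellipsoid law, and it is an ellipsoid law if the transform is strictly positive.
The proof consists in replacing an arbitrary measure by the ellipsoid with the same second
moments. This lowers the energy, by an elementary inequality for densities on the line.
No Euler--Lagrange condition is used, no potential of an ellipsoid is computed, and
degenerate kernels need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

For a probability measure $\mu\in\PP(\R^3)$ let
\begin{equation}\label{energy}
I(\mu):=J(\mu)+\int_{\R^3}|x|^2\,d\mu(x),\qquad
J(\mu):=\iint_{\R^3\times\R^3}W(x-y)\,d\mu(x)\,d\mu(y),
\end{equation}
where $W$ is the Coulomb kernel multiplied by an even, strictly positive, and sufficiently
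regular function $\Psi$ of the direction:
\begin{equation}\label{kernel}
W(x):=\frac1{|x|}\Psi\Big(\frac{x}{|x|}\Big)\quad\text{for }x\neq0,\qquad W(0):=+\infty.
\end{equation}

Mateu, Mora, Rondi, Scardia and Verdera \cite[Theorem~3.1]{MMRSV} proved that, when
$\widehat W\geq0$, the energy $I$ has exactly one minimiser, and that only two shapes are
possible. The first is the \emph{ellipsoid law}
\begin{equation}\label{law3}
\frac{\chi_E(x)}{|E|}\,dx,
\end{equation}
with $E$ a solid ellipsoid centred at the origin. The second is the \emph{semi-ellipsoid
law}, by which one means the image under a rotation of
\begin{equation}\label{law2}
\frac{3}{2\pi a_1a_2}\Big(1-\frac{x_1^2}{a_1^2}-\frac{x_2^2}{a_2^2}\Big)_+^{1/2}
\,dx_1\,dx_2\otimes\delta_0(x_3),\qquad a_1,a_2>0.
\end{equation}
They also proved that the second shape does not arise when $\widehat W>0$.

The purpose of this paper is to give a simpler proof of this result, which is stated as
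Theorem~\ref{main} below. We derive it from a \emph{comparison principle}
(Proposition~\ref{comparison}): among all probability measures with given second moments,
a linear image of the uniform measure on the ball has the least energy, and it is the same
image for every admissible kernel. What remains is to minimise an explicit convex function
of a $3\times3$ matrix.

\subsection{Literature review}
Explicit anisotropic minimisers were first found in the plane, for a kernel from dislocation
theory, in \cite{MRS,CMMRSV}, and then for an analogous kernel in higher dimension in
\cite{CMMRSV2}. Carrillo and Shu treated general anisotropies in the plane \cite{CS2d} and
axisymmetric ones in space \cite{CS3d}, and the symmetry assumption was removed in
\cite{MMRSV} for the Coulomb homogeneity. The method of \cite{MMRSV} was later carried over
to the plane by Mora \cite{Mora}, and to a range of Riesz kernels by Frank, Mateu, Mora,
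Rondi, Scardia and Verdera \cite{FMMRSV}. The latter work contains a second proof of the
ellipsoid law, in which the ellipsoid is found by a continuity argument.

The proofs in \cite{MMRSV,FMMRSV} follow a common scheme, described also in the recent paper
\cite{BX}. One shows that a minimiser exists and has compact support, that the energy is
strictly convex, and that minimality is equivalent to two Euler--Lagrange conditions, one of
which holds up to a set of zero capacity. One then computes the potential of an ellipsoid
from an integral of Bessel functions, solves a nonlinear system to satisfy the first
condition, and verifies the second. Kernels whose transform has zeros are reached by
approximation. Our proof does not go through this scheme. In particular, existence and
uniqueness are obtained together with the shape, and compactness is used only for matrices.

Several of our ingredients have an earlier source. The idea of viewing an anisotropic
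interaction as a superposition of one-dimensional ones is due, in this context, to Carrillo
and Shu \cite{CS2d,CS3d}, who use it to compute the potential of their candidate minimisers.
Lemma~\ref{slicing} is a version of this idea for the energy, and amounts to a weighted
Plancherel formula for the Radon transform. Lemma~\ref{parabola} is the inequality of Hodges
and Lehmann \cite{HL}, whose optimiser is known in statistics as the Epanechnikov kernel
\cite{Ep}. The ellipsoid having the second moments of a given mass distribution is the
classical Legendre ellipsoid. For the isotropic Coulomb interaction, comparing a charge
distribution and its field energy with those of this ellipsoid is a familiar device in
accelerator physics; see \cite{Sa,HS}. The use of analyticity to cope with the zeros of
$\widehat W$ comes from the uniqueness proofs in \cite{CS2d,MMRSV}. Finally, the function $f$
in \eqref{f} is, up to a factor, the auxiliary function introduced in \cite{MMRSV} to solve
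the first Euler--Lagrange condition. That paper also exploits its infinite slope at singular
matrices, and excludes segments by their infinite energy, as we do. What we add is the
comparison of an arbitrary measure with its Legendre ellipsoid one direction at a time, which
to our knowledge has not been used for this problem.

\subsection{Idea of the proof of the main result}
For $\omega\in\Sph$ let $\mu^\omega\in\PP(\R)$ be the \emph{marginal} of $\mu$ in the
direction $\omega$, that is, the image of $\mu$ under $x\mapsto x\cdot\omega$. Since
$\widehat W$ is homogeneous of degree $-2$, its radial factor cancels the Jacobian of polar
coordinates, and one finds
\[
J(\mu)=\frac1{2\sqrt{2\pi}}\int_{\Sph}\widehat W(\omega)\,\|\mu^\omega\|_{L^2(\R)}^2\,d\HH(\omega).
\]
On the line, the probability density of least $L^2$ norm with a given second moment is a
truncated parabola. All the marginals of an ellipsoid law are truncated parabolas. Moreover,
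the second moment of $\mu^\omega$ is a quadratic form in $\omega$, so a single, possibly flat,
ellipsoid matches it in all directions at once. This ellipsoid has the same confinement
energy as $\mu$ and, because $\widehat W\geq0$, no larger interaction energy.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} contains the one-dimensional inequality and the formula for $J$.
The theorem is proved in Sections~\ref{sec:comparison} and~\ref{sec:proof}.
In Section~\ref{sec:loss}, which is not needed for the proof, we determine which of the two
shapes occurs when the kernel is axisymmetric.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Psi$ is even, strictly positive, and belongs to $H^s(\Sph)$ for some
$s>\frac32$. By the Sobolev embedding $H^r(\Sph)\subset C^0(\Sph)$, $r>1$, there are constants
$c_0,c_1>0$ with
\begin{equation}\label{bounds}
\frac{c_0}{|x|}\leq W(x)\leq\frac{c_1}{|x|}.
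\end{equation}

\subsection{The Fourier transform of the kernel}\label{sec:FT}
We normalise the Fourier transform by
$\widehat u(\xi)=(2\pi)^{-3/2}\int_{\R^3}u(x)e^{-i\xi\cdot x}\,dx$. If $Y$ is a spherical
harmonic of degree $2k$, the transform of the tempered distribution $|x|^{-1}Y(x/|x|)$ is
$b_{2k}|\xi|^{-2}Y(\xi/|\xi|)$, where
\begin{equation}\label{multipliers}
b_{2k}=(-1)^k\sqrt2\,\frac{\Gamma(k+1)}{\Gamma(k+\frac12)}=O(\sqrt{k+1});
\end{equation}
see \cite[Chapter~III, Theorem~5, and Chapter~V, Section~1]{Stein}. Expand
$\Psi=\sum_kY_{2k}$ in spherical harmonics. By \eqref{multipliers} the series
$\widehat\Psi:=\sum_kb_{2k}Y_{2k}$ converges in $H^{s-1/2}(\Sph)$, hence uniformly. Uniform
convergence on $\Sph$ implies that the homogeneous extensions of degree $-1$ or $-2$ converge
as tempered distributions. Therefore
\begin{equation}\label{What}
\widehat W(\xi)=\frac1{|\xi|^2}\widehat\Psi\Big(\frac{\xi}{|\xi|}\Big),
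\qquad\widehat\Psi\in C^0(\Sph).
\end{equation}

From now on we assume $\widehat\Psi\geq0$, and we set
\[
d\sigma:=\frac1{2\sqrt{2\pi}}\,\widehat\Psi\,d\HH,\qquad
U:=\{\omega\in\Sph:\ \widehat\Psi(\omega)>0\}.
\]
The set $U$ is open in $\Sph$, and it is nonempty because $W\neq0$.

\subsection{Ellipsoids and their marginals}\label{sec:ellipsoids}
Let $\M$ be the closed cone of symmetric positive semidefinite $3\times3$ matrices, and let
$B$ be the unit ball of $\R^3$. For $M\in\M$ we denote by $\nu_M$ the image of the uniform
probability measure on $B$ under the map $y\mapsto M^{1/2}y$. If $M$ has rank three, $\nu_M$
is an ellipsoid law. If $M$ has rank two, $\nu_M$ is a semi-ellipsoid law: after a rotation
$M=\diag(a_1^2,a_2^2,0)$, and integrating out $y_3$ gives \eqref{law2}.

For $\rho\in\PP(\R)$ we write $\|\rho\|_2$ for the $L^2$ norm of its density, with
$\|\rho\|_2=+\infty$ if $\rho$ has no square-integrable density. Define $p_a\in\PP(\R)$ by
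\[
p_a(t):=\frac{3}{4a^3}(a^2-t^2)_+\quad\text{for }a>0,\qquad p_0:=\delta_0 .
\]
With the convention $1/0=+\infty$, direct integration gives
\begin{equation}\label{moments}
\int_\R t^2\,dp_a(t)=\frac{a^2}5,\qquad\|p_a\|_2^2=\frac3{5a}.
\end{equation}
The section of $B$ at height $t$ has area $\pi(1-t^2)_+$, so each marginal of the uniform
probability measure on $B$ equals $p_1$. As $M^{1/2}y\cdot\omega=y\cdot M^{1/2}\omega$, it
follows that
\begin{equation}\label{marginals}
\nu_M^\omega=p_a\quad\text{with }a=\sqrt{M\omega\cdot\omega},
\qquad\text{for all }M\in\M,\ \omega\in\Sph.
\end{equation}

\begin{lemma}[Hodges--Lehmann]\label{parabola}
Let $a\geq0$ and let $\rho\in\PP(\R)$ satisfy $\int t^2\,d\rho=a^2/5$. Then
$\|\rho\|_2\geq\|p_a\|_2$, with equality only if $\rho=p_a$.
\end{lemma}

\begin{proof}
If $a=0$, then $\rho=p_0$. If $a>0$, we may suppose that $\rho\in L^2(\R)$. Since $\rho\geq0$,
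\[
\int_\R p_a\,\rho\,dt\geq\frac3{4a^3}\int_\R(a^2-t^2)\rho\,dt=\frac3{5a}=\|p_a\|_2^2 .
\]
Expanding the square, we get $\|\rho-p_a\|_2^2\leq\|\rho\|_2^2-\|p_a\|_2^2$.
\end{proof}

\subsection{The representation of $J$ by marginals}
We write $\phi_\mu(\xi):=\int e^{i\xi\cdot x}\,d\mu(x)$ for the characteristic function of a
probability measure $\mu$.

\begin{lemma}\label{slicing}
For every $\mu\in\PP(\R^3)$ the following identity holds in $[0,+\infty]$:
\begin{equation}\label{J}
J(\mu)=\int_{\Sph}\|\mu^\omega\|_2^2\,d\sigma(\omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $G_\varepsilon(x):=(4\pi\varepsilon)^{-3/2}e^{-|x|^2/(4\varepsilon)}$ and
$W_\varepsilon:=W\ast G_\varepsilon$. The function $W_\varepsilon$ is continuous, and its
transform $\widehat W(\xi)e^{-\varepsilon|\xi|^2}$ is integrable. Fourier inversion and
Fubini's theorem give
\begin{equation}\label{regularised}
\iint W_\varepsilon(x-y)\,d\mu(x)\,d\mu(y)
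=\frac1{(2\pi)^{3/2}}\int_{\R^3}\widehat W(\xi)e^{-\varepsilon|\xi|^2}|\phi_\mu(\xi)|^2\,d\xi .
\end{equation}
As $\varepsilon\to0^+$ we have $W_\varepsilon(x)\to W(x)$ for every $x$. For $x\neq0$ this holds
because $W\in L^1+L^\infty$ is continuous at $x$, and for $x=0$ because
$W_\varepsilon(0)=\varepsilon^{-1/2}W_1(0)$. By Newton's theorem, the mean of $|x-\cdot|^{-1}$
over the sphere of radius $r$ centred at the origin is $1/\max\{|x|,r\}\leq1/|x|$. Since
$G_\varepsilon$ is a radial probability density, \eqref{bounds} yields
\[
0\leq W_\varepsilon(x)\leq\frac{c_1}{|x|}\leq\frac{c_1}{c_0}W(x).
\]
Hence the left-hand side of \eqref{regularised} tends to $J(\mu)$, by dominated convergence if
$J(\mu)<+\infty$ and by Fatou's lemma otherwise. On the right-hand side we use monotone
convergence, and then \eqref{What} and polar coordinates. This gives
\[
J(\mu)=\frac1{(2\pi)^{3/2}}\int_{\Sph}\widehat\Psi(\omega)
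\int_0^\infty|\phi_\mu(r\omega)|^2\,dr\,d\HH(\omega).
\]
Now $r\mapsto\phi_\mu(r\omega)$ is the characteristic function of $\mu^\omega$, and its modulus
is even. By Plancherel's theorem on $\R$, it is square-integrable exactly when $\mu^\omega$
has a density in $L^2(\R)$, and in all cases the inner integral equals
$\pi\|\mu^\omega\|_2^2$.
\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}[{\cite[Theorem~3.1]{MMRSV}}]\label{main}
Let $s>\frac32$, let $\Psi\in H^s(\Sph)$ be even and strictly positive, and suppose that the
kernel \eqref{kernel} satisfies $\widehat W\geq0$ on $\Sph$. Then $I$ has exactly one minimiser
$\mu_0$ in $\PP(\R^3)$. Moreover:
\begin{itemize}
\item[\textnormal{(a)}] if $\widehat W>0$ on $\Sph$, then $\mu_0$ is an ellipsoid law
\eqref{law3};
\item[\textnormal{(b)}] in general, $\mu_0$ is an ellipsoid law \eqref{law3} or a
semi-ellipsoid law \eqref{law2}.
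\end{itemize}
\end{theorem}

\begin{remark}
The Sobolev regularity serves only to make $\Psi$ and $\widehat\Psi$ continuous, and could be
replaced by this assumption, as in \cite{FMMRSV}. The proof also shows that a minimising
semi-ellipsoid law must lie in a plane whose normal is a zero of $\widehat W$.
\end{remark}

\subsection{Comparison with the ellipsoid of equal second moments}\label{sec:comparison}

\begin{prop}\label{comparison}
Let $\mu\in\PP(\R^3)$ satisfy $I(\mu)<+\infty$, and let
$M:=5\int x\otimes x\,d\mu(x)\in\M$. Then $I(\mu)\geq I(\nu_M)$, with equality only if
$\mu=\nu_M$.
\end{prop}

\begin{proof}
For every $\omega\in\Sph$, both $\mu^\omega$ and $\nu_M^\omega$ have second moment
$\frac15M\omega\cdot\omega$. Summing over the coordinate directions, we see that $\mu$ and
$\nu_M$ have the same confinement energy $\frac15\tr M$. By \eqref{marginals} and
Lemma~\ref{parabola} we have $\|\mu^\omega\|_2\geq\|\nu_M^\omega\|_2$ for every $\omega$, so
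$J(\mu)\geq J(\nu_M)$ by Lemma~\ref{slicing}.

Suppose that equality holds. As the energies are finite, Lemma~\ref{parabola} gives
$\mu^\omega=\nu_M^\omega$ for $\sigma$-a.e.\ $\omega$, hence for all $\omega$ in a dense subset
$D$ of $U$. In particular, $\mu$ has compactly supported marginals in three linearly
independent directions, and so it has compact support. Thus $\phi_\mu$ and $\phi_{\nu_M}$ are
real-analytic on $\R^3$. They agree on the rays through $D$ and, by continuity, on the
nonempty open cone $\{r\omega:\ r>0,\ \omega\in U\}$. Therefore they agree everywhere, and
$\mu=\nu_M$.
\end{proof}

\subsection{Minimisation among ellipsoids}\label{sec:proof}
By \eqref{moments}, \eqref{marginals}, and \eqref{J}, the energy of $\nu_M$ is
\begin{equation}\label{f}
f(M):=I(\nu_M)=\frac35\int_{\Sph}\frac{d\sigma(\omega)}{\sqrt{M\omega\cdot\omega}}+\frac15\tr M
\ \in(0,+\infty],\qquad M\in\M.
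\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
We first find the minimiser, and then examine its dimension.\smallskip

\noindent\textit{Step 1: Existence and uniqueness.}
The function $f$ is finite at the identity, is lower semicontinuous on $\M$ by Fatou's lemma,
and has bounded sublevel sets because $f(M)\geq\frac15\tr M$. So it attains its minimum at
some $M_0\in\M$. The function $u\mapsto u^{-1/2}$ is strictly convex, and two distinct
quadratic forms differ $\HH$-a.e.\ on $\Sph$. Hence $f$ is strictly convex on
$\{f<+\infty\}$, and $M_0$ is unique. If $I(\mu)<+\infty$ and $M$ is as in
Proposition~\ref{comparison}, then
\[
I(\mu)\geq f(M)\geq f(M_0)=I(\nu_{M_0}),
\]
and equality throughout forces $\mu=\nu_M$ and $M=M_0$. Thus $\mu_0:=\nu_{M_0}$ is the unique
minimiser of $I$.\smallskip

\noindent\textit{Step 2: The rank of $M_0$ is at least two.}
Otherwise $\mu_0$ is either $\delta_0$ or a measure on a line with density $p_a$, $a>0$. In both
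cases $J(\mu_0)=+\infty$ by \eqref{bounds}, since $|t-t'|^{-1}$ is not integrable near the
origin of $\R^2$. This contradicts $f(M_0)<+\infty$. In view of Section~\ref{sec:ellipsoids},
assertion (b) follows.\smallskip

\noindent\textit{Step 3: If $M_0e=0$ for some $e\in\Sph$, then $\widehat\Psi(e)=0$.}
Let $q(\omega):=M_0\omega\cdot\omega$, which is positive for $\omega\neq\pm e$ by Step~2. For
$t>0$, the inequality $f(M_0)\leq f(M_0+t\,e\otimes e)$ reads
\[
3\int_{\Sph}\frac1t\bigg(\frac1{\sqrt{q(\omega)}}
-\frac1{\sqrt{q(\omega)+t(e\cdot\omega)^2}}\bigg)\,d\sigma(\omega)\leq1 .
\]
The integrand is nonnegative. Letting $t\to0^+$, Fatou's lemma gives
\[
\frac32\int_{\Sph}\frac{(e\cdot\omega)^2}{q(\omega)^{3/2}}\,d\sigma(\omega)\leq1 .
\]
Since $q(\omega)=M_0(\omega-e)\cdot(\omega-e)\leq(\tr M_0)|\omega-e|^2$, we obtain
\[
\int_{\Sph}\frac{(e\cdot\omega)^2\,\widehat\Psi(\omega)}{|\omega-e|^3}\,d\HH(\omega)<+\infty .
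\]
The numerator is continuous and $|\omega-e|^{-3}$ is not integrable near $e$, so
$\widehat\Psi(e)=0$. Consequently $M_0$ is invertible whenever $\widehat W>0$ on $\Sph$, which is
assertion (a).
\end{proof}

\subsection{The loss of dimension for axisymmetric kernels}\label{sec:loss}
Examples in \cite{CMMRSV2} and \cite[Example~3.4]{MMRSV} show that both shapes are possible when
$\widehat W$ has zeros. We recover them from the following criterion.

\begin{prop}\label{criterion}
In the setting of Theorem~\ref{main}, suppose that $\widehat\Psi(\omega)=h(\theta)$, where
$\omega_3=\cos\theta$ and $\theta\in[0,\pi]$. Set
\[
H_0:=\int_0^\pi h(\theta)\,d\theta,\qquad
H_1:=\int_0^\pi h(\theta)\cot^2\theta\,d\theta\in(0,+\infty].
\]
Then $\mu_0$ is a semi-ellipsoid law if and only if $2H_1\leq H_0$.
\end{prop}

\begin{proof}
By uniqueness, $M_0$ is invariant under conjugation by rotations about the $x_3$-axis. Its rank
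is at least two, so it has the form $\diag(A,A,C)$ with $A>0$ and $C\geq0$. For such matrices,
with $\kappa:=3\sqrt{\pi/2}$,
\[
F(A,C):=5f(\diag(A,A,C))
=\kappa\int_0^\pi\frac{h(\theta)}{\sqrt{A+C\cot^2\theta}}\,d\theta+2A+C .
\]
The only minimum point $A_*$ of $F(\cdot,0)$ is given by $4A_*^{3/2}=\kappa H_0$. We must
therefore decide whether $(A_*,0)$ minimises $F$. By monotone convergence, the right
derivative of $F(A_*,\cdot)$ at $0$ is $1-2H_1/H_0$, so the answer is negative if $2H_1>H_0$. If
$2H_1\leq H_0$, we bound $u^{-1/2}$ from below by its tangent line at $A_*$ and find
\[
F(A,C)\geq F(A_*,0)+\Big(1-\frac{2H_1}{H_0}\Big)C\geq F(A_*,0).\qedhere
\]
\end{proof}

\begin{example}[Both shapes occur]
For $\lambda\geq0$ consider the strictly positive profile
\[
\Psi_\lambda(x):=\sqrt{\frac\pi2}\,\Big(\frac{1+x_3^2}2+\lambda\,\frac{3+2x_3^2+3x_3^4}8\Big),
\qquad x\in\Sph.
\]
In terms of the spherical harmonics $L_2=\frac12(3x_3^2-1)$ and
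$L_4=\frac18(35x_3^4-30x_3^2+3)$, the two fractions in parentheses are $\frac23+\frac13L_2$ and
$\frac8{15}+\frac8{21}L_2+\frac3{35}L_4$. By \eqref{multipliers} we have
$(b_0,b_2,b_4)=\sqrt{2/\pi}\,(1,-2,\frac83)$, whence
\[
\widehat{\Psi_\lambda}=\frac23-\frac23L_2
+\lambda\Big(\frac8{15}-\frac{16}{21}L_2+\frac8{35}L_4\Big)=\sin^2\theta+\lambda\sin^4\theta .
\]
This function is nonnegative and vanishes at the poles. Here $H_0=\frac\pi8(4+3\lambda)$ and
$H_1=\frac\pi8(4+\lambda)$. So the minimiser is an ellipsoid law for $0\leq\lambda<4$ and a
semi-ellipsoid law for $\lambda\geq4$. Up to a constant factor and a rotation, $\lambda=0$ is the
degenerate kernel of \cite{CMMRSV2}, while the threshold $\lambda=4$ is the kernel of
\cite[Example~3.4]{MMRSV}.
\end{example}

\end{document}
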